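\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathscr R^\Lambda}
\newcommand{\hR}{\hat{\mathscr R}}
\newcommand{\Par}{\mathscr P^\Lambda_n}
\newcommand{\OO}{\mathscr O}
\newcommand{\A}{\mathscr A}
\newcommand{\K}{\mathscr K}
\newcommand{\Car}{\mathsf C}
\newcommand{\cc}{\mathsf c}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\bi}{\mathbf i}
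\newcommand{\bj}{\mathbf j}
\newcommand{\s}{\mathsf s}
\renewcommand{\t}{\mathsf t}
\renewcommand{\u}{\mathsf u}
\renewcommand{\v}{\mathsf v}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Shape}{Shape}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[The range of the Integral Basis Theorem]{The exact range of the Integral Basis Theorem for cyclotomic Khovanov-Lauda-Rouquier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all symmetrizable Cartan matrices and dominant weights $\Lambda$ such that the cyclotomic Khovanov-Lauda-Rouquier algebras $\R_n$ are cellular, with respect to their standard anti-involution, for every $n$. In each of these cases we give an explicit graded cellular basis, valid over every commutative ring and for every choice of parameters. In all other cases cellularity fails over every field.
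\end{abstract}

\keywords{Khovanov-Lauda-Rouquier algebras, cellular basis, minuscule weights}
\maketitle

\section{Introduction}

To each symmetrizable Cartan matrix $\Car$, Khovanov and Lauda~\cite{KL} and Rouquier~\cite{R} attached a family of graded algebras, now called \textbf{KLR algebras}. Every dominant weight $\Lambda$ gives rise to cyclotomic quotients $\R_n$ of these algebras. Kang and Kashiwara~\cite{KK} and Webster~\cite{W1} proved that the quotients categorify the irreducible module of highest weight $\Lambda$.

In affine type $A$, Hu and Mathas~\cite{HM1} found a graded cellular basis $\{\psi_{\s\t}\}$ of $\R_n$ over a field. The Integral Basis Theorem of Li~\cite{Li} says that the same elements form a graded cellular basis over $\Z$. Further integral cellular bases in type $A$ were given by Bowman~\cite{Bo}. The theorem was extended to affine type $C$ by Mathas and Tubbenhauer~\cite{MT1} and by Evseev and Mathas~\cite{EM}.

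In the other types the picture is incomplete. Park~\cite{P} gave bases when $\Lambda$ is a single minuscule weight. Mathas and Tubbenhauer~\cite{MT2,MT3} work with the weaker notion of a sandwich cellular basis in finite and some twisted affine types, and Li and Shi~\cite{LS} construct generalized cellular bases for certain blocks of the related superalgebras. Some cyclotomic KLR algebras are known not to be cellular because of their relation to zigzag algebras. See~\cite{ET} and~\cite{MT3}, where the case of affine type $D$ is credited to Evseev and Kleshchev.

We find the exact range in which the Integral Basis Theorem holds. Let $*$ be the anti-involution of $\R_n$ that fixes the generators. We say that $\R_n$ is \textbf{$*$-cellular} if it has a cellular basis whose anti-involution is $*$, as in Li's theorem. Call $(\Car,\Lambda)$ \textbf{admissible} if $\Car$ occurs in the following table and $\Lambda$ is a sum, with arbitrary multiplicities, of fundamental weights $\Lambda_i$ with $i$ in the second row. Finite types are numbered as in Bourbaki. The last row is explained in subsection~\ref{S:tab}.
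\begin{equation}\label{table}
\begin{array}{c|ccccccccc}
\Car&A_r&C_r&A^{(1)}_r,\ C^{(1)}_r&B_r\ (r\ge3)&D_r\ (r\ge4)&E_6&E_7&F_4&G_2\\\hline
i&\text{any}&\text{any}&\text{any}&1,r&1,r-1,r&1,6&7&4&1\\
\Gamma&A_r&A_{2r-1}&A_\infty&D_{r+1}&D_r&E_6&E_7&E_6&D_4
\end{array}
\end{equation}

\begin{Theorem}\label{main}
Suppose $\Car$ is an indecomposable symmetrizable Cartan matrix and $\Lambda$ is a nonempty sum of fundamental weights. The following are equivalent.
\begin{enumerate}
\item[(a)] The pair $(\Car,\Lambda)$ is admissible.
\item[(b)] For every commutative ring $\OO$, every choice of parameters and every $n$, the algebra $\R_n(\OO)$ is graded $*$-cellular.
\item[(c)] For some field $\F$ and some choice of parameters, $\R_n(\F)$ is $*$-cellular for every $n$.
\end{enumerate}
When they hold, the elements $\psi_{\s\t}$ of Definition~\ref{D:psi} form a graded cellular basis of $\R_n(\OO)$.
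\end{Theorem}

In affine type $A$ our basis is that of Hu, Mathas and Li, but now every value of the parameter is allowed, which gives the cellularity conjectured in~\cite{ASW}. The theorem supplies integral cellular bases at all levels for the listed weights of types $B$, $D$, $E$, $F$ and $G$. It also shows that the list cannot be enlarged. For instance, no weight has property~(c) in type $E_8$, in a twisted affine type, or in an indefinite type.

It is stated in~\cite{MT2} that the sandwich cellular bases of types $B_{\Z_{\ge0}}$, $A^{(2)}_{2r}$ and $D^{(2)}_{r+1}$ can be refined to cellular bases. This is not compatible with Theorem~\ref{main}. Example~\ref{B3} gives an algebra of type $B_3$, with $n=5$, where one can check by hand that there is no cellular basis for any anti-involution. Apart from this example, our negative results concern the anti-involution $*$. We also do not decide which individual blocks are cellular when $(\Car,\Lambda)$ is not admissible.

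The proof that (a) implies (b) builds on three known ideas. These are Webster's unfurling of a Dynkin diagram~\cite{W2}, the seminormal forms and content systems of~\cite{HM2,EM}, and the pairing of two opposite bases from~\cite{HM1}. We combine them with a determinant argument that works in all admissible types at once. For the converse we use a Frobenius--Schur type count. The signature of $*$ defines a linear form $\tau$ on the highest weight module, and we show that $\tau$ is annihilated by the elements $E_i+h_i-F_i$ of the Kac--Moody algebra. Cellularity forces $|\tau(x)|\le\langle x,x\rangle$ for all integral vectors $x$. We show that this inequality fails whenever $(\Car,\Lambda)$ is not admissible.

Section~2 contains the background, the tableaux and the definition of the basis. Section~3 proves that (a) implies (b). Section~4 proves that (c) implies (a), first in finite and affine types and then in indefinite types.

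\section{Khovanov-Lauda-Rouquier Algebras}

In this section we fix notation and recall the categorification theorem. We then introduce the tableaux that index our basis.

\subsection{The cyclotomic algebras}

Fix an indecomposable symmetrizable Cartan matrix $\Car=(\cc_{ij})_{i,j\in I}$, with $I$ finite. Let $\g$ be its Kac--Moody algebra over $\mathbb R$, with Cartan subalgebra $\h$, Weyl group $W$ and Chevalley generators $E_i,h_i,F_i$. The simple roots satisfy $\alpha_j(h_i)=\cc_{ij}$ and $(\alpha_i,\alpha_j)=d_i\cc_{ij}$ for positive integers $d_i$. Our reference for Kac--Moody algebras is~\cite{Kac}. Fix $\Lambda=\Lambda_{\kappa_1}+\dots+\Lambda_{\kappa_\ell}$ with $\ell\ge1$.

A choice of \textbf{parameters} over a commutative ring $\OO$ is a family of polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ in $\OO[u,v]$ with $Q_{ii}=0$, subject to the following conditions for $i\ne j$. The polynomial $Q_{ij}$ is homogeneous of degree $-2(\alpha_i,\alpha_j)$ when $\deg u=2d_i$ and $\deg v=2d_j$, and the coefficient of $u^{-\cc_{ij}}$ is a unit.

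\begin{Definition}\label{D:KLR}
The \textbf{cyclotomic KLR algebra} $\R_n=\R_n(\OO)$ is generated by orthogonal idempotents $e(\bi)$, for $\bi\in I^n$, with sum $1$, by elements $y_1,\dots,y_n$ commuting with each other and with the $e(\bi)$, and by $\psi_1,\dots,\psi_{n-1}$. The remaining relations are
\begin{gather*}
\psi_re(\bi)=e(\bi s_r)\psi_r,\qquad \psi_ry_k=y_k\psi_r\quad(k\ne r,r+1),\qquad \psi_r\psi_k=\psi_k\psi_r\quad(|r-k|>1),\\
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=\delta_{i_r,i_{r+1}}e(\bi),\qquad
\psi_r^2e(\bi)=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)=\delta_{i_r,i_{r+2}}
\frac{Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})-Q_{i_ri_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}\,e(\bi),
\end{gather*}
and $y_1^{\Lambda(h_{i_1})}e(\bi)=0$. Here $s_r$ exchanges the entries in places $r$ and $r+1$. The grading is given by $\deg e(\bi)=0$, $\deg y_re(\bi)=2d_{i_r}$ and $\deg\psi_re(\bi)=-(\alpha_{i_r},\alpha_{i_{r+1}})$.
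\end{Definition}

For $\beta$ of height $n$, let $\R_\beta$ be the summand of $\R_n$ cut out by the $e(\bi)$ with $\sum_r\alpha_{i_r}=\beta$. Write $e[i]$ for the sum of the $e(\bi)$ whose last entry is $i$.

Let $V(\Lambda)$ be the irreducible $\g$-module with highest weight vector $v_\Lambda$. Let $V_\Z(\Lambda)$ be the lattice generated from $v_\Lambda$ by the divided powers $F_i^{(k)}$. The Shapovalov form is determined by $\langle v_\Lambda,v_\Lambda\rangle=1$ and $\langle F_ix,x'\rangle=\langle x,E_ix'\rangle$. Put $F_\bi=F_{i_n}\cdots F_{i_1}$.

\begin{Theorem}[{Kang and Kashiwara \cite{KK}; for the maps in (b) see also \cite[\S3.2]{Ka}}]\label{KK}
Suppose $\OO$ is a field.
\begin{enumerate}
\item[(a)] Each $\R_\beta$ is finite dimensional. The direct sum of the Grothendieck groups of finitely generated projective $\R_\beta$-modules is isomorphic to $V_\Z(\Lambda)$, with $[\R_\beta e(\bi)]=F_\bi v_\Lambda$ and $E_i[P]=[e[i]P]$. Moreover $\dim e(\bi)\R_n e(\bj)=\langle F_\bi v_\Lambda,F_\bj v_\Lambda\rangle$.
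\item[(b)] Suppose $\beta$ has height $n$, and put $m=(\Lambda-\beta)(h_i)$,
\[
X=e[i]\R_{\beta+\alpha_i}e[i],\qquad Y=\R_\beta e[i]\otimes_{\R_{\beta-\alpha_i}}e[i]\R_\beta.
\]
Then the following maps are isomorphisms of $\R_\beta$-bimodules:
\begin{align*}
Y\oplus(\R_\beta)^{\oplus m}&\to X,&(a\otimes b,(z_k)_{0\le k<m})&\mapsto a\psi_nb+\textstyle\sum_kz_ky_{n+1}^k,&&\text{if }m\ge0,\\
Y&\to X\oplus(\R_\beta)^{\oplus(-m)},&a\otimes b&\mapsto(a\psi_nb,(ay_n^kb)_{0\le k<-m}),&&\text{if }m\le0.
\end{align*}
\end{enumerate}
\end{Theorem}

\subsection{Graded cellular algebras}

\begin{Definition}[\cite{GL,HM1}]
Suppose $A$ is an $\OO$-algebra with an anti-involution $*$. A \textbf{cellular basis} of $A$ is a basis $\{c_{\s\t}\mid\lambda\in\mathscr P,\ \s,\t\in T(\lambda)\}$, where $(\mathscr P,\succ)$ is a finite poset, such that $c_{\s\t}^*=c_{\t\s}$ and
\begin{equation}\label{cell}
xc_{\s\t}\equiv\sum_{\u\in T(\lambda)}r_{\s\u}(x)c_{\u\t}\pmod{A^{\succ\lambda}}\qquad\text{for }x\in A\text{ and }\s,\t\in T(\lambda).
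\end{equation}
Here the scalars $r_{\s\u}(x)$ do not depend on $\t$, and $A^{\succ\lambda}$ is spanned by the basis elements attached to all $\mu\succ\lambda$. The basis is \textbf{graded} if $c_{\s\t}$ is homogeneous of degree $\deg\s+\deg\t$, for some integer valued function $\deg$.
\end{Definition}

\subsection{Tableaux combinatorics}\label{S:tab}

From here to the end of Section~3 we suppose that $(\Car,\Lambda)$ is admissible. Let $\Gamma$ be the tree in the last row of~\eqref{table}. It has a \textbf{residue map} $\res\colon\Gamma\to I$, defined as follows.

In finite type, $\res$ is the quotient by a diagram automorphism of order $1$, $2$ or $3$, and the fixed vertices go to long roots. In affine type, $\Gamma$ is the path with vertex set $\Z$. We put $\res a=a\bmod(r+1)$ in type $A^{(1)}_r$, and let $\res a$ be the distance from $a$ to $2r\Z$ in type $C^{(1)}_r$.

Write $a\sim b$ if $a$ and $b$ are adjacent. Adjacent vertices have different residues, and
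\begin{equation}\label{cover}
\text{a vertex of residue $j$ has exactly $-\cc_{ij}$ neighbours of residue $i\ne j$.}
\end{equation}

Let $\Gamma_\Lambda$ be the disjoint union of $\ell$ copies of $\Gamma$. In the $l$th copy \textbf{mark} one vertex of residue $\kappa_l$. For a finite formal sum $\lambda=\sum_a\lambda_a\,a$ of vertices, define the \textbf{label} of a vertex $b$ by
\[
p_b(\lambda)=m_b-2\lambda_b+\sum_{a\sim b}\lambda_a,
\]
where $m_b=1$ if $b$ is marked and $m_b=0$ otherwise. A word $\t=(\t_1,\dots,\t_n)$ in the vertices has \textbf{shape} $\t_1+\dots+\t_n$. We write $\t|_k=(\t_1,\dots,\t_k)$ and $p_b(\t)=p_b(\Shape\t)$.

The word $\t$ is a \textbf{standard tableau} if $p_{\t_k}(\t|_{k-1})=1$ for all $k$. Let $\Par$ be the finite set of shapes of standard tableaux of length $n$, and let $\Std(\lambda)$ be the set of standard tableaux of shape $\lambda$. These are the reduced words of minuscule elements studied in~\cite{St,KR}.

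The second row of~\eqref{table} says that every marked vertex is a minuscule vertex of $\Gamma$. The labels of $\lambda\in\Par$ are the coordinates of a Weyl group conjugate of the sum of the marked fundamental weights. Therefore
\[
p_b(\lambda)\in\{-1,0,1\}\qquad\text{for all }\lambda\in\Par.
\]
We call $b$ \textbf{addable} if $p_b(\lambda)=1$ and \textbf{removable} if $p_b(\lambda)=-1$.

Adding $b$ lowers its own label by $2$ and raises the label of each neighbour by $1$. This has three immediate consequences for a standard tableau $\t$.
\begin{itemize}
\item Any three consecutive letters of $\t$ are distinct.
\item The word $\t s_r$ is standard if and only if $\t_r\not\sim\t_{r+1}$.
\item A vertex $b$ is removable from $\Shape\t$ if and only if $b$ occurs in $\t$ and no neighbour of $b$ follows its last occurrence. In that case $\Shape\t-b$ is again the shape of a standard tableau.
\end{itemize}

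\begin{Lemma}\label{dim}
Over any field, $\dim\R_n=\sum_{\lambda\in\Par}|\Std(\lambda)|^2$.
\end{Lemma}

\begin{proof}
Consider the real vector space having the shapes of all standard tableaux as an orthonormal basis. Let $F_i\lambda$ be the sum of the $\lambda+b$ with $b$ addable of residue $i$, and let $E_i$ be the transpose of $F_i$. By the facts above and~\eqref{cover},
\[
[E_i,F_j]\lambda=\delta_{ij}\sum_{\res b=i}p_b(\lambda)\,\lambda=\delta_{ij}\Big(\Lambda-\sum_a\lambda_a\alpha_{\res a}\Big)(h_i)\,\lambda .
\]
Also $E_i$ kills the empty shape $\emptyset$. These rules determine $\langle F_\bi\emptyset,F_\bj\emptyset\rangle$ by the recursion that determines $\langle F_\bi v_\Lambda,F_\bj v_\Lambda\rangle$, so the two numbers agree. Now sum over $\bi$ and $\bj$ and use Theorem~\ref{KK}(a).
\end{proof}

Fix a total order on the vertices of $\Gamma_\Lambda$ such that
\begin{equation}\label{order}
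\text{if $a<b<a'$ and $a\sim a'$, then $b\sim a$ or $b\sim a'$.}
\end{equation}
Such orders exist because $\Gamma$ is a path with at most one extra leaf. List the copies of $\Gamma$ one after another, order each along its path, and put the extra leaf immediately after its neighbour. The reverse of an order satisfying~\eqref{order} also satisfies it.

An \textbf{inversion} of $\t$ is a pair $r<k$ with $\t_r>\t_k$. A \textbf{descent} of $\t$ is a place $r$ with $\t_r>\t_{r+1}$ and $\t_r\not\sim\t_{r+1}$.

\begin{Lemma}\label{initial}
Suppose $\lambda\in\Par$. There is a unique $\t^\lambda\in\Std(\lambda)$ without descents. It is the lexicographically smallest element of $\Std(\lambda)$, and $\t^\lambda_k$ is the largest removable vertex of $\Shape(\t^\lambda|_k)$ for every $k$.
\end{Lemma}

\begin{proof}
The lexicographically smallest tableau has no descent. Suppose $\t$ has no descent and $b>\t_n$ is removable. Let $\t_r$ be the last occurrence of $b$. No later letter is equal or adjacent to $b$. Choose $k\ge r$ with $\t_k\ge b>\t_{k+1}$. Then $\t_k\not\sim\t_{k+1}$. This is clear if $k=r$, and follows from~\eqref{order} if $k>r$. So $k$ is a descent, a contradiction. Hence $\t_n$ is the largest removable vertex, and the Lemma follows by induction on $n$.
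\end{proof}

For $\lambda,\mu\in\Par$ write $\mu\succ\lambda$ if $\t^\mu$ is lexicographically smaller than $\t^\lambda$.

\subsection{The homogeneous basis elements}

Suppose $\t\in\Std(\lambda)$. Undoing descents one at a time leads from $\t$ to $\t^\lambda$. So we can fix an expression $\t=\t^\lambda s_{r_1}\cdots s_{r_m}$ in which every step replaces two consecutive letters $a,b$ by $b,a$, where $a<b$ and $a\not\sim b$. Each step adds exactly one inversion. Put $\psi_{d(\t)}=\psi_{r_1}\cdots\psi_{r_m}$ and $e_\lambda=e(\res\t^\lambda)$, and let
\[
\mathcal A_\lambda(k)=\{b>\t^\lambda_k\mid\res b=\res\t^\lambda_k\text{ and }p_b(\t^\lambda|_{k-1})=1\}.
\]

\begin{Definition}\label{D:psi}
Suppose $\lambda\in\Par$ and $\s,\t\in\Std(\lambda)$. Define
\[
y_\lambda=\prod_{k=1}^ny_k^{|\mathcal A_\lambda(k)|}\qquad\text{and}\qquad\psi_{\s\t}=\psi_{d(\s)}^*e_\lambda y_\lambda\psi_{d(\t)}.
\]
\end{Definition}

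Clearly $\psi_{\s\t}^*=\psi_{\t\s}$. The element $\psi_{\s\t}$ has degree $\deg\s+\deg\t$, where $\deg\t=\frac12\deg(e_\lambda y_\lambda)+\deg(e_\lambda\psi_{d(\t)})$.

\begin{Example}
In type $A^{(1)}_r$ the vertices of $\Gamma_\Lambda$ are the diagonals of an $\ell$-multipartition, and we recover the usual multipartitions and standard tableaux. Order the diagonals of each component from north-east to south-west. Then $\t^\lambda$ is the row reading tableau and $\psi_{\s\t}$ is the element used in~\cite{HM1,Li}.
\end{Example}

\section{Integral Basis Theorem I: admissible weights}

In this section we prove that the $\psi_{\s\t}$ form a graded cellular basis. Until Theorem~\ref{basis} we work over an algebraically closed field $\F$ of arbitrary characteristic.

\subsection{Contents and seminormal forms}

Suppose $\eta_i$ and $\zeta_{ij}=\zeta_{ji}$ are nonzero scalars with $\zeta_{ii}=\eta_i^{-1}$. Rescaling $y_re(\bi)$ by $\eta_{i_r}$ and $\psi_re(\bi)$ by $\zeta_{i_ri_{r+1}}$ identifies KLR algebras whose parameters differ by rescaling each $Q_{ij}$ and its variables. This multiplies every $\psi_{\s\t}$ by a nonzero scalar of the form $c_\lambda c_\s c_\t$. So it affects neither the basis property nor~\eqref{cell}.

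We may therefore assume that $Q_{ij}=1$ when $\cc_{ij}=0$, and that the other parameters are as follows.
\begin{itemize}
\item Outside type $A^{(1)}_r$ the Dynkin diagram is a tree. We take $Q_{ij}=\pm(u-v)$ on simple edges, and $Q_{ij}=u-v^m$ on an $m$-fold edge with $\alpha_i$ long.
\item In type $A^{(1)}_r$ we take $Q_{i,i+1}=v-\rho_iu$ if $r\ge2$, and $Q_{01}=(v-\rho_0u)(u-\rho_1v)$ if $r=1$, where $\rho_i\ne0$.
\end{itemize}

Let $\A=\Z[e^{2\pi\sqrt{-1}/3}][x,z_1,\dots,z_\ell,\hat\rho_i^{\pm1}\mid i\in I]$, with field of fractions $\K$. Fix a homomorphism $\A\to\F$ sending $x$ and the $z_l$ to $0$, and $\hat\rho_i$ to $\rho_i$. Outside type $A^{(1)}_r$ we set $\rho_i=1$. We write $\doteq$ for equality up to a unit of $\A$.

\begin{Lemma}\label{contents}
There are lifts $\hat Q_{ij}(u,v)=\hat Q_{ji}(v,u)\in\A[u,v]$ of the parameters, with $\hat Q_{ii}=0$, and elements $\xi_a\in\ker(\A\to\F)$ for $a\in\Gamma_\Lambda$, with the following properties. Distinct vertices with the same residue have distinct $\xi_a$. For $i\ne j$ the leading coefficient $t_{ij}$ of $\hat Q_{ij}$ in $u$ is a unit of $\A$, and
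\[
\hat Q_{ij}(u,\xi_b)=t_{ij}\prod_{a\sim b,\ \res a=i}(u-\xi_a)\qquad\text{whenever }\res b=j.
\]
\end{Lemma}

\begin{proof}
We keep the formulas for the $Q_{ij}$, except as stated below. We define $\xi$ on the $l$th copy of $\Gamma$, writing $z=z_l$.

In finite type let $m$ be the order of the diagram automorphism. Put $\xi_a=z^m$ on the fixed vertices. If $m>1$, the other vertices form $m$ arms. On the $k$th arm put $\xi_a=\zeta^kz$, where $\zeta$ is a primitive $m$th root of unity.

In type $A^{(1)}_r$ replace $\rho_i$ by $\hat\rho_i$, and put $\xi_0=z$ and $\xi_{a+1}=\hat\rho_{\res a}\xi_a$.

In type $C^{(1)}_r$ take $\hat Q_{r,r-1}=u-(v-x)^2$. Put $\xi_{kr}=(z-kx)^2$ and $\xi_{2kr\pm a}=\pm(z-2kx)$, for $k\in\Z$ and $0<a<r$.

In each case the required properties follow by substitution.
\end{proof}

Let $\hR_n$ be the $\A$-algebra given by Definition~\ref{D:KLR} with $\hat Q$ in place of $Q$, and with the last relation replaced by $f_{i_1}(y_1)e(\bi)=0$. Here $f_i(u)=\prod(u-\xi_b)$, the product being over the marked vertices of residue $i$. Then $\F\otimes_\A\hR_n=\R_n(\F)$.

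For distinct vertices $a$ and $b$, of residues $i$ and $j$, put
\[
q(a,b)=\begin{cases}\hat Q_{ij}(\xi_a,\xi_b),&\text{if }i\ne j,\\-(\xi_a-\xi_b)^{-2},&\text{if }i=j.\end{cases}
\]
This is symmetric in $a$ and $b$, and it vanishes exactly when $a\sim b$. Let $S^\lambda$ be the $\K$-vector space with basis $\{v_\t\mid\t\in\Std(\lambda)\}$, and define
\[
\phi_rv_\t=\begin{cases}0,&\text{if }\t_r\sim\t_{r+1},\\
v_{\t s_r},&\text{if }\t_r\not\sim\t_{r+1}\text{ and }\t_r<\t_{r+1},\\
q(\t_r,\t_{r+1})v_{\t s_r},&\text{if }\t_r\not\sim\t_{r+1}\text{ and }\t_r>\t_{r+1}.\end{cases}
\]
For $0<|r-k|\le2$ put $\Delta_{rk}v_\t=(\xi_{\t_k}-\xi_{\t_r})^{-1}v_\t$ if $\res\t_r=\res\t_k$, and $\Delta_{rk}v_\t=0$ otherwise. This makes sense because $\t_r\ne\t_k$. In types $A$ and $C$ the next result is a form of the seminormal representations of~\cite{EM}.

\begin{Proposition}
The formulas $e(\bi)v_\t=\delta_{\bi,\res\t}v_\t$, $y_rv_\t=\xi_{\t_r}v_\t$ and $\psi_r=\phi_r+\Delta_{r,r+1}$ make $S^\lambda$ an $\hR_n$-module.
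\end{Proposition}

\begin{proof}
Moving $\phi_r$ past $e(\bi)$, $y_k$ or $\Delta_{kl}$ applies $s_r$ to the indices. Also $\t_1$ is marked. This gives all of the relations except the quadratic and braid relations. We have $\phi_r^2v_\t=q(\t_r,\t_{r+1})v_\t$ and $\psi_r^2=\phi_r^2+\Delta_{r,r+1}^2$, so the quadratic relation holds.

For the braid relation write $1,2,3$ for $r,r+1,r+2$. Both $\phi_1\phi_2\phi_1$ and $\phi_2\phi_1\phi_2$ exchange each pair of the three letters once, so they are equal. Expand, using $\Delta_{12}\Delta_{23}=\Delta_{13}(\Delta_{12}+\Delta_{23})$. Then $\psi_1\psi_2\psi_1-\psi_1^2\Delta_{13}$ and $\psi_2\psi_1\psi_2-\psi_2^2\Delta_{13}$ are both equal to
\[
\phi_1\phi_2\phi_1+\phi_1\phi_2\Delta_{12}+\phi_2\phi_1\Delta_{23}+\phi_1\Delta_{13}\Delta_{23}+\phi_2\Delta_{12}\Delta_{13}+\Delta_{12}\Delta_{13}\Delta_{23}.
\]
Hence $\psi_2\psi_1\psi_2-\psi_1\psi_2\psi_1=(\psi_2^2-\psi_1^2)\Delta_{13}$, which is the required relation.
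\end{proof}

\subsection{Two triangular families}

For a standard tableau $\t$ define
\[
\gamma_\t=\prod_{k=1}^n\ \prod_{\substack{b>\t_k\\\res b=\res\t_k}}(\xi_{\t_k}-\xi_b)^{p_b(\t|_{k-1})}\in\K^\times.
\]
Lift $\psi_{\s\t}$ to $\hat\psi_{\s\t}\in\hR_n$ by replacing $y_\lambda$ with $\hat y_\lambda=\prod_k\prod_{b\in\mathcal A_\lambda(k)}(y_k-\xi_b)$. Define $\gamma'_\t$ and $\hat\psi'_{\s\t}$ in the same way, using the reverse order on $\Gamma_\Lambda$. The modules $S^\lambda$ and their bases are not changed.

\begin{Lemma}\label{gamma}
Suppose $\t_r=a$ and $\t_{r+1}=b$, with $a<b$ and $a\not\sim b$. Then $\gamma_{\t s_r}\doteq q(a,b)\gamma_\t$ and $\gamma'_\t\doteq q(a,b)\gamma'_{\t s_r}$.
\end{Lemma}

\begin{proof}
Only the factors of $\gamma_\t$ belonging to these two letters can change. The factor for $b$ involves the labels of the vertices $b'>b$ with $\res b'=\res b$. By~\eqref{order} none of these is adjacent to $a$, so this factor is unchanged.

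In $\gamma_{\t s_r}$ the factor for $a$ is computed after $b$ has been added. If $\res a=\res b$, it is multiplied by $(\xi_a-\xi_b)^{-2}$. Otherwise it is multiplied by $\prod(\xi_a-\xi_{a'})$, taken over the neighbours $a'$ of $b$ with $\res a'=\res a$ and $a'>a$. The condition $a'>a$ is automatic by~\eqref{order}, so Lemma~\ref{contents} gives the first formula. The second follows by reversing the order.
\end{proof}

Let $\{v_\t^\vee\}$ be the basis dual to $\{v_\t\}$. In the next statement, ``$+\cdots$'' stands for a linear combination of terms indexed by tableaux with fewer inversions.

\begin{Proposition}\label{triangular}
Suppose $\s,\t\in\Std(\lambda)$. Then $\hat\psi_{\s\t}$ kills $S^\mu$ whenever $\mu\prec\lambda$. On $S^\lambda$ it acts as $w_\s\otimes w^\vee_\t$, for vectors and linear forms
\[
w_\s=v_\s+\cdots,\qquad w_\t^\vee\doteq\gamma_\t v_\t^\vee+\cdots .
\]
Consequently, in $\bigoplus_\lambda\End S^\lambda$, the transition matrix from the matrix units $v_\s\otimes v_\t^\vee$ to the $\hat\psi_{\s\t}$ is triangular, with diagonal entries $\doteq\gamma_\t$. The transition matrix to the $\hat\psi'_{\s\t}$ is triangular for another ordering, with diagonal entries $\doteq\gamma'_\s$.
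\end{Proposition}

\begin{proof}
Suppose $\u$ is a standard tableau with $\res\u=\res\t^\lambda$, and that $\u$ is lexicographically larger than $\t^\lambda$. At the first place $k$ where they differ we have $\u_k\in\mathcal A_\lambda(k)$, so $\hat y_\lambda v_\u=0$. Therefore $e_\lambda\hat y_\lambda$ kills $S^\mu$ for $\mu\prec\lambda$, and it kills every basis vector of $S^\lambda$ other than $v_{\t^\lambda}$. By Lemma~\ref{initial} no exponent in $\gamma_{\t^\lambda}$ is negative. So $e_\lambda\hat y_\lambda$ acts on $S^\lambda$ as $\gamma_{\t^\lambda}v_{\t^\lambda}\otimes v^\vee_{\t^\lambda}$.

Put $w_\s=\psi^*_{d(\s)}v_{\t^\lambda}$ and $w_\t^\vee=\gamma_{\t^\lambda}v_{\t^\lambda}^\vee\circ\psi_{d(\t)}$. Each $\psi_r$ changes the number of inversions by at most one, so the leading terms are obtained by replacing every $\psi_r$ with $\phi_r$. The leading coefficient of $w_\s$ is $1$. That of $w_\t^\vee$ is $\gamma_{\t^\lambda}\prod q(a,b)$, with one factor for each exchange leading from $\t^\lambda$ to $\t$. This is $\doteq\gamma_\t$ by Lemma~\ref{gamma}.

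For $\hat\psi'_{\s\t}$ the exchanges go in the opposite direction. So the factors $q(a,b)$ arise from $\s$ instead of $\t$, and the rest of the argument is the same.
\end{proof}

\subsection{An integral linear form}

For $z\in\hR_n$ define
\[
\tr_n(z)=\sum_{\lambda\in\Par}\ \sum_{\t\in\Std(\lambda)}\frac{v_\t^\vee(zv_\t)}{\gamma_\t\gamma'_\t}.
\]
This is modelled on the iterated counits of~\cite{Ka,SVV}. We need only the following property, which we prove directly.

\begin{Proposition}\label{integral}
We have $\tr_n(\hR_n)\subseteq\A$.
\end{Proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. It is enough to consider $z\in e[i]\hR_ne[i]$. For $\mu\in\mathscr P^\Lambda_{n-1}$ put
\[
G_\mu(u)=\prod_{\res b=i}(u-\xi_b)^{-p_b(\mu)}.
\]
Its poles are simple, and they lie at the $\xi_b$ with $b$ addable of residue $i$. By Lemma~\ref{contents}, the expansion of $G_\mu(u)$ at infinity is the scalar by which
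\[
G(u)=\sum_{\bj\in I^{n-1}}e(\bj)\,\frac{\prod_{r:\,j_r=i}(u-y_r)^2}{f_i(u)\prod_{r:\,j_r\ne i}t_{ij_r}^{-1}\hat Q_{ij_r}(u,y_r)}
\]
acts on $S^\mu$. The denominators are monic in $u$, so $G(u)\in\hR_{n-1}((u^{-1}))$.

If $b$ is addable to $\mu$, the tableaux ending in $b$ span an $\hR_{n-1}$-summand of $S^{\mu+b}$ isomorphic to $S^\mu$. Let $z^{\mu,b}\in\End S^\mu$ be the corresponding diagonal block of $z$. Define $\epsilon(z)\in\bigoplus_\mu\End S^\mu$ by
\[
\epsilon(z)|_{S^\mu}=\sum_b\Res_{u=\xi_b}G_\mu(u)\cdot z^{\mu,b},
\]
where $b$ runs over the addable vertices of residue $i$. The map $\epsilon$ is a homomorphism of $\hR_{n-1}$-bimodules. If $\t$ has shape $\mu+b$ and ends in $b$, then $\Res_{u=\xi_b}G_\mu(u)$ is the factor of $1/(\gamma_\t\gamma'_\t)$ with $k=n$. Hence $\tr_n(z)=\tr_{n-1}(\epsilon(z))$. It remains to show that $\epsilon(z)$ lies in the image of $\hR_{n-1}$.

The algebra $\hR_n$ is spanned by the usual elements $\psi_wy_1^{k_1}\cdots y_n^{k_n}e(\bi)$, and we may use reduced words for $w$ containing $s_{n-1}$ at most once. So $e[i]\hR_ne[i]$ is generated as a bimodule by the $y_n^ke[i]$ and, if $n\ge2$, by $e[i]\psi_{n-1}e[i]$. The sum of the residues of a rational function is the coefficient of $u^{-1}$ in its expansion at infinity. Therefore $\epsilon(y_n^ke[i])$ and $\epsilon(e[i]\psi_{n-1}e[i])$ are the coefficients of $u^{-1}$ in
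\[
u^kG(u)\qquad\text{and}\qquad\sum_{\bj:\,j_{n-1}=i}e(\bj)\frac{G(u)}{u-y_{n-1}},
\]
respectively. For the second, note that $\phi_{n-1}$ has zero diagonal blocks. Also division by $u-y_{n-1}$ creates no new pole, because the last letter of a tableau is removable. Both coefficients lie in $\hR_{n-1}$, as required.
\end{proof}

\begin{Corollary}\label{gram}
The matrix $\big(\tr_n(\hat\psi_{\s\t}\hat\psi'_{\u\v})\big)$, with rows indexed by $(\s,\t)$ and columns by $(\u,\v)$, is invertible over $\A$.
\end{Corollary}

\begin{proof}
Its entries lie in $\A$ by Proposition~\ref{integral}. The corresponding matrix for the matrix units is monomial, with entry $1/(\gamma_\s\gamma'_\s)$ in row $(\s,\t)$. By Proposition~\ref{triangular} the determinant in question is $\doteq\prod_{(\s,\t)}\gamma_\t\gamma'_\s/(\gamma_\s\gamma'_\s)=1$.
\end{proof}

\subsection{The integral basis}

\begin{Theorem}\label{basis}
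Suppose $(\Car,\Lambda)$ is admissible. For every commutative ring $\OO$ and all parameters, $\{\psi_{\s\t}\mid\lambda\in\Par,\ \s,\t\in\Std(\lambda)\}$ is a graded cellular basis of $\R_n(\OO)$ with respect to $\succ$.
\end{Theorem}

\begin{proof}
First take $\OO=\F$. The form $\tr_n$ specializes to $\R_n(\F)$. So the $\psi_{\s\t}$ are linearly independent by Corollary~\ref{gram}, and they form a basis by Lemma~\ref{dim}. In particular, an element of $\R_n(\F)$ that pairs to zero with the images of all the $\hat\psi'_{\u\v}$ is zero.

Suppose $z\in\hR_n$ and write $zw_\s=\sum_\u r_{\s\u}w_\u$. By Proposition~\ref{triangular}, the $\hat\psi_{\u\v}$ of shapes $\mu\succ\lambda$ span $\bigoplus_{\mu\succ\lambda}\End S^\mu$ over $\K$. So, as operators on $\bigoplus_\mu S^\mu$,
\[
z\hat\psi_{\s\t}=\sum_{\u\in\Std(\lambda)}r_{\s\u}\hat\psi_{\u\t}+\sum_{\mu\succ\lambda}\ \sum_{\u,\v\in\Std(\mu)}c_{\u\v}\hat\psi_{\u\v},
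\]
with coefficients in $\K$. Both sides have the same pairings with the family $\hat\psi'$. By Corollary~\ref{gram} the coefficients therefore lie in $\A$, and by the previous paragraph the identity holds in $\R_n(\F)$ after specialization. This proves~\eqref{cell} over every algebraically closed field.

Now let $\mathscr U$ be the polynomial ring over $\Z$ in the coefficients of the $Q_{ij}$, with the coefficients of the $u^{-\cc_{ij}}$ inverted. Each homogeneous component of $\R_n(\mathscr U)$ is a finitely generated $\mathscr U$-module, and the $\psi_{\s\t}$ span over every residue field. By Nakayama's lemma they span $\R_n(\mathscr U)$. Linear independence and~\eqref{cell} hold over the algebraic closure of the field of fractions of $\mathscr U$, and hence over $\mathscr U$. Finally $\R_n(\OO)=\OO\otimes_{\mathscr U}\R_n(\mathscr U)$.
\end{proof}

\begin{Remark}
A summand $\R_\beta$ involves only finitely many vertices. So Theorem~\ref{basis} also covers types $A_\infty$ and $C_\infty$, and sums of spin weights in types $B_\infty$ and $D_\infty$. For a basis over $\Z$, condition~\eqref{cell} can be tested over $\mathbb Q$. In the setting of~\cite{Li} we can therefore replace $\succ$ by the dominance order, using~\cite{HM1}.
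\end{Remark}

\section{Integral Basis Theorem II: the converse}

In this section $\Car$ and $\Lambda$ are arbitrary, and we work over any field with any parameters. We derive a numerical consequence of $*$-cellularity and show that it fails unless $(\Car,\Lambda)$ is admissible.

\subsection{The signature of the anti-involution}

For a finite dimensional vector space $U$ with an involution $\sigma$, put $\sg U=2\dim U^\sigma-\dim U$. If $\sigma$ permutes a basis, then $\sg U$ is the number of fixed basis elements. This holds in every characteristic.

Suppose $A=\R_n$ and $P$ is a finitely generated projective left $A$-module. Let $P^*$ be $P$ regarded as a right module through $*$. Exchanging the factors is an involution of $P^*\otimes_AP$, and we put
\[
\tau(P)=\sg(P^*\otimes_AP).
\]
For a direct sum the two cross terms are exchanged, so $\tau$ is additive. By Theorem~\ref{KK}(a) it defines a linear form $\tau$ on $V(\Lambda)$. Note that $\tau(Ae(\bi))$ is the signature of $*$ on $e(\bi)Ae(\bi)$.

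\begin{Lemma}\label{tau}
Put $N_i=E_i+h_i-F_i$. Then $\tau$ is the unique linear form on $V(\Lambda)$ such that $\tau(v_\Lambda)=1$ and $\tau\circ N_i=0$ for all $i\in I$.
\end{Lemma}

\begin{proof}
Use the notation of Theorem~\ref{KK}(b). Give $X$ and $\R_\beta$ the involution $*$, and give $Y$ the involution $a\otimes b\mapsto b^*\otimes a^*$. Both isomorphisms commute with these involutions; compare~\cite[\S4.2]{Ka}. If $x=F_\bj v_\Lambda$ has weight $\Lambda-\beta$, then
\[
\tau(F_ix)=\sg\big(e(\bj)Xe(\bj)\big)\qquad\text{and}\qquad\tau(E_ix)=\sg\big(e(\bj)Ye(\bj)\big).
\]
Hence $\tau(F_ix)=\tau(E_ix)+m\tau(x)$ for either sign of $m$. This says that $\tau\circ N_i=0$. The same recursion gives uniqueness.
\end{proof}

In particular $\tau$ depends neither on the field nor on the parameters.

\begin{Proposition}\label{ineq}
Suppose $\R_n$ is $*$-cellular. Then $|\tau(x)|\le\langle x,x\rangle$ for every $x\in V_\Z(\Lambda)$ of weight $\Lambda-\beta$ with $\beta$ of height $n$.
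\end{Proposition}

\begin{proof}
The algebra $A=\R_n$ has a chain of $*$-stable ideals with quotients $C_\lambda\otimes C_\lambda^*$, where the $C_\lambda$ are the cell modules and $*$ exchanges the factors. Put $U_\lambda(P)=P^*\otimes_AC_\lambda$ and $d_\lambda(P)=\dim U_\lambda(P)$. For projective $P$ and $P'$, the space $P^*\otimes_AP'$ is filtered with quotients $U_\lambda(P)\otimes U_\lambda(P')$. By Theorem~\ref{KK}(a) and bilinearity, $\langle x,x\rangle=\sum_\lambda d_\lambda(x)^2$.

Taking fixed points is left exact, and $\sg(U\otimes U)=\dim U$. Hence $\tau(P)\le\sum_\lambda d_\lambda(P)$. Equality holds for $P=A$, because $*$ permutes the cellular basis. Both sides are additive, and every indecomposable projective is a summand of $A$. So equality always holds, and $\tau(x)=\sum_\lambda d_\lambda(x)$. The result follows since $|d|\le d^2$ for every integer $d$.
\end{proof}

In characteristic different from $2$ the signature is additive on filtrations. There the Proposition also holds under the weaker axiom $c_{\s\t}^*\equiv c_{\t\s}\pmod{A^{\succ\lambda}}$.

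\begin{Example}\label{B3}
Suppose $\Car=B_3$ and $\Lambda=\Lambda_2$, so that $V(\Lambda)$ is the adjoint representation. The vectors
\[
x_1=F_1F_2F_3^{(2)}F_2v_\Lambda,\qquad x_2=F_2F_1F_3^{(2)}F_2v_\Lambda,\qquad x_3=F_3F_2F_1F_3F_2v_\Lambda
\]
are classes of projective $\R_5$-modules $P_1,P_2,P_3$. We have
\[
\big(\langle x_i,x_j\rangle\big)=\begin{pmatrix}2&1&0\\1&2&2\\0&2&4\end{pmatrix},\qquad\big(\tau(x_i)\big)=(2,2,4).
\]
So $x=x_1-x_2+x_3$ has $\tau(x)=4$ and $\langle x,x\rangle=2$.

In fact $\R_5$ is not cellular for any anti-involution. The Gram matrix would force the nonnegative integer vectors $(d_\lambda(P_i))_\lambda$ to be $(1,1,0)$, $(0,1,1)$ and $(0,0,2)$, followed by zeros. In $x_3$, every $F_i$ is applied to a vector killed by $E_i$. So by Theorem~\ref{KK}(b) the algebra $\End P_3$ is generated by the $y_r$, and is therefore local. But an indecomposable projective module of a cellular algebra has $d_\lambda=1$ for some $\lambda$~\cite{GL}.
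\end{Example}

\subsection{Extremal vectors}

Let $\omega$ be the Chevalley involution, so that $\omega(E_i)=-F_i$. For a real root $\eta$ choose $E_\eta\in\g_\eta$ with $[E_\eta,-\omega(E_\eta)]=\eta^\vee$. This determines $E_\eta$ up to sign. It is conjugate to some $\pm E_j$ under the usual lifts of $W$, so it preserves $V_\Z(\Lambda)$.

For $\mu\in W\Lambda$ let $v_\mu\in V_\Z(\Lambda)$ be the extremal vector obtained from $v_\Lambda$ by applying divided powers of the $F_i$. Then $\langle E_\eta v_\mu,E_\eta v_\mu\rangle=\max(0,-\mu(\eta^\vee))$. For any root $\eta$,
\begin{equation}\label{kill}
\g_\eta v_{w\Lambda}=0\qquad\text{if }w^{-1}\eta>0.
\end{equation}
In particular, positive imaginary root spaces kill all extremal vectors.

\begin{Definition}
The pair $(\Car,\Lambda)$ is \textbf{obstructed} if $|\tau(E_\eta v_\mu)|>|\mu(\eta^\vee)|$ for some real root $\eta$ and some $\mu\in W\Lambda$.
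\end{Definition}

By Proposition~\ref{ineq}, an obstructed pair does not satisfy Theorem~\ref{main}(c).

\begin{Lemma}\label{extremal}
Suppose $\mu=w\Lambda$.
\begin{enumerate}
\item[(a)] We have $\tau(v_\mu)=1$, $\tau(F_iv_\mu)=\max(0,\mu(h_i))$ and $\tau(E_iv_\mu)=\max(0,-\mu(h_i))$.
\item[(b)] We have $|\tau(E_{-w\alpha_j}v_\mu)|=\Lambda(h_j)$ for $j\in I$.
\item[(c)] Suppose $J\subseteq I$ is connected and $\mu(h_j)\ge0$ for $j\in J$. If the restriction $(\Car_J,\mu|_J)$ is obstructed, then so is $(\Car,\Lambda)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) If $E_ix=0$ and $h_ix=mx$, then Lemma~\ref{tau} gives $\tau(F_i^{(k)}x)=\binom mk\tau(x)$ by induction on $k$. Hence $\tau(v_\mu)=1$. The other formulas follow from $\tau(N_iv_\mu)=0$, since one of $E_i$ and $F_i$ kills $v_\mu$.

(b) By the uniqueness in Lemma~\ref{tau}, the form $\tau\otimes\tau$ on $V(\Lambda')\otimes V(\Lambda'')$ restricts to $\tau$ on $V(\Lambda'+\Lambda'')$. So $\tau(E_{-w\alpha_j}v_{w\Lambda})$ is additive in $\Lambda$. The vector $E_{-w\alpha_j}v_{w\Lambda_i}$ is zero if $i\ne j$, and is $\pm v_{ws_j\Lambda_j}$ if $i=j$.

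(c) Under the subalgebra attached to $J$, the vector $v_\mu$ generates the irreducible module of highest weight $\mu|_J$. By uniqueness, $\tau$ restricts to the corresponding form on it. Its extremal vectors are extremal in $V(\Lambda)$.
\end{proof}

Let $\kk\subseteq\g$ be the Lie subalgebra generated by the $N_i$. Then $\tau(\kk V(\Lambda))=0$. The element $N_i$ is nilpotent in the $i$th copy of $\mathfrak{sl}_2$. So $T_i=\exp(-\ad N_i)$ is an automorphism of $\g$, and it preserves $\kk$.

On the natural $\mathfrak{sl}_2$-module, $\exp(-N_i)$ sends $v_+$ to $v_-$ and $v_-$ to $2v_--v_+$. Taking symmetric powers gives
\begin{equation}\label{T}
\begin{aligned}
T_iz&=(\ad F_i)^{(M)}z,&&\text{if }[E_i,z]=0\text{ and }[h_i,z]=Mz,\\
T_iz&=\sum_{k=0}^M(-1)^k2^{M-k}(\ad E_i)^{(k)}z,&&\text{if }[F_i,z]=0\text{ and }[h_i,z]=-Mz.
\end{aligned}
\end{equation}
Also $T_ih=h+\alpha_i(h)(2F_i-h_i)$ for $h\in\h$.

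\subsection{Finite and affine types}

Call $\Car$ a \textbf{star} with centre $o$ if $I=\{o\}\sqcup L$ and no two vertices of $L$ are adjacent. For a star put $m_j=-\cc_{jo}$ and $m'_j=-\cc_{oj}$ for $j\in L$, and let $m=\sum_jm_j$. The real root $\gamma=\alpha_o+\sum_jm_j\alpha_j$ has coroot $h_o+\sum_jm'_jh_j$. We take $E_{-\gamma}=\prod_j(\ad F_j)^{(m_j)}F_o$.

\begin{Lemma}\label{star}
Suppose $\Car$ is a star and $w\in W$. Consider the positive roots of the form $\alpha_j$ or $\alpha_o+\sum_jk_j\alpha_j$, with $j\in L$. Suppose that those made negative by $w^{-1}$ are exactly $\alpha_o$ and the $\alpha_o+\alpha_j$. Put $\mu=w\Lambda$, $P=-\mu(h_o)$ and $S=\sum_jm'_j\mu(h_j)$. Then
\[
\tau(E_{-\gamma}v_\mu)-\mu(\gamma^\vee)=(2^{m-1}-2)S-(m-2)2^{m-1}P.
\]
\end{Lemma}

\begin{proof}
The hypothesis gives $P\ge0$ and $\mu(h_j)\ge0$. By~\eqref{kill} it also gives $[F_j,F_o]v_\mu=0$. Since
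\[
[N_j,N_o]=[E_j,E_o]+[F_j,F_o]+m'_j(E_j+F_j)-m_j(E_o+F_o)
\]
lies in $\kk$, Lemma~\ref{extremal}(a) shows that $\tau([E_j,E_o]v_\mu)=m_jP-m'_j\mu(h_j)$.

Let $T=\prod_{j\in L}T_j$. Then $TF_o=E_{-\gamma}$ and $TN_o\in\kk$, so
\[
\tau(E_{-\gamma}v_\mu)=\tau\big((Th_o)v_\mu\big)+\tau\big((TE_o)v_\mu\big).
\]
The first term is $-P-S$. By~\eqref{T} and~\eqref{kill}, we have $(TE_o)v_\mu=\big(2^mE_o-2^{m-1}\sum_j[E_j,E_o]\big)v_\mu$. So the second term is $2^mP-2^{m-1}(mP-S)$. Subtracting $\mu(\gamma^\vee)=S-P$ gives the formula.
\end{proof}

\begin{Corollary}\label{small}
The pair $(\Car,\Lambda)$ is obstructed in each of the following cases.
\begin{enumerate}
\item[(a)] $\Car$ is $D_4$, $B_3$ or $G_2$, and $\Lambda(h_o)>0$, where $o$ is the vertex $2$.
\item[(b)] $\Car$ is a star with $m\ge4$ and all $m'_j=1$. This includes $A^{(2)}_2$ and $D^{(2)}_3$.
\item[(c)] $\Car$ is $A^{(2)}_4$ or $A^{(2)}_5$.
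\end{enumerate}
\end{Corollary}

\begin{proof}
These are stars with $m\ge3$, so $\mu(\gamma^\vee)\ge0$ in Lemma~\ref{star}. It is enough to make the difference computed there positive.

In (a) and (b) all $m'_j=1$, and $w=s_o\prod_{j\in L}s_j$ satisfies the hypothesis. Put $a=\sum_{j\in L}\Lambda(h_j)$ and $b=\Lambda(h_o)$. Then $P=a+b$ and $S=mP-a$, so the difference is
\[
(2^m-2m)b+(2^{m-1}-2m+2)a.
\]
This equals $2b$ if $m=3$, and both coefficients are positive if $m\ge4$.

In (c) we have $m=3$. The null root is $\delta=2\alpha_o+\sum_jm_j\alpha_j$, and the canonical central element is $K=2h_o+\sum_jm'_jh_j$. Choose $h\in\h$ with $\alpha_o(h)=-4$ and $\alpha_j(h)=3$ for $j\in L$. As $\delta(h)=1>0$, there is $w\in W$ such that $w^{-1}h$ is dominant~\cite[Proposition~5.8]{Kac}. Evaluating roots at $h$ shows that $w$ satisfies the hypothesis of Lemma~\ref{star}. The difference is $2S-4P=2\mu(K)=2\Lambda(K)>0$.
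\end{proof}

\begin{Proposition}\label{finaff}
Suppose $\Car$ is of finite or affine type and $(\Car,\Lambda)$ is not admissible. Then it is obstructed.
\end{Proposition}

\begin{proof}
In this proof $J$ denotes a subdiagram of type $D_4$, $B_3$ or $G_2$, with centre $o$.

\textbf{Case \ref{finaff}a: finite type.} Choose $i$ with $\Lambda(h_i)>0$ that is not allowed by~\eqref{table}. It suffices to find $J$ and $w$ with $(w\Lambda_i)|_J=\Lambda_o$. Indeed, we may then take $w$ of minimal length in $W_Jw$. Every $w\Lambda_k$ is then dominant for $J$, so $w\Lambda$ is dominant for $J$ and $w\Lambda(h_o)>0$. Now Corollary~\ref{small}(a) and Lemma~\ref{extremal}(c) apply.

Such a $w$ exists if $\Lambda_i$ restricts to the highest root of a connected subdiagram $J'\supseteq J$. This is because the highest root of $J$ is $\Lambda_o$, and it is a long root of $J'$. The following choices of $J'$ work.
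\begin{itemize}
\item In $B_r$ and $D_r$, take $J'=\{i-1,\dots,r\}$.
\item In $E_r$, take $\{1,\dots,5\}$ for $i=3$, and $\{2,\dots,i+1\}$ for $4\le i<r$. Take $E_6$ for $i=2$, $E_7$ for $i=1$ and $r\ge7$, and $E_8$ for $i=8$.
\item In $F_4$, take $F_4$ for $i=1$ and $B_3$ for $i=2$. In $G_2$, take $G_2$.
\end{itemize}
The only case left is $i=3$ in $F_4$. There $s_4s_3\Lambda_3=\Lambda_2-\Lambda_4$, and we take $J=\{1,2,3\}$.

\textbf{Case \ref{finaff}b: affine type.} Here $\Car$ is not $A^{(1)}_r$ or $C^{(1)}_r$. The tables in~\cite[\S4.8]{Kac} show that $\Car$ either contains some $J$, or is one of $A^{(2)}_2$, $D^{(2)}_3$, $A^{(2)}_4$ and $A^{(2)}_5$. These four are covered by Corollary~\ref{small}.

Modulo $\delta$, the translations in $W$ move $\Lambda$ by a lattice of full rank in the span of the roots~\cite[\S6.5]{Kac}. The $\alpha_j$ with $j\in J$ are linearly independent modulo $\delta$. So some $\mu\in W\Lambda$ has $\mu(h_j)>0$ for all $j\in J$. Again Corollary~\ref{small}(a) and Lemma~\ref{extremal}(c) apply.
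\end{proof}

\subsection{Indefinite types}

Here we use the coefficient $2^M$ in~\eqref{T}. It grows exponentially with the height of a root, whereas the bounds imposed by cellularity grow polynomially.

Recall that $\Car$ is \textbf{hyperbolic} if it is indefinite and all of its proper connected subdiagrams are of finite or affine type. We use the following standard facts; see~\cite[\S5.10]{Kac} and~\cite[\S6.8]{Hu}. The form on $\h^*$ has signature $(|I|-1,1)$. The open dominant chamber, which contains $\rho=\sum_i\Lambda_i$, lies in one component $\mathcal C$ of $\{x\mid(x,x)<0\}$. The group $W$ acts discretely, with finite covolume, on the hyperbolic space $\mathcal C/\mathbb R_{>0}$. Hence every isotropic ray in $\overline{\mathcal C}$ is a limit of rays through points of $W\rho$.

\begin{Lemma}\label{geometry}
Suppose $\Car$ is hyperbolic, and that it has no entry $-1$ if $|I|=2$. Suppose $\Lambda(h_j)>0$. Then there are $u_1,\dots,u_p\in W$ with the following properties.
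\begin{enumerate}
\item[(a)] The weights $u_k\Lambda$ span $\h^*$.
\item[(b)] Let $D$ be the finite set of positive roots $\eta$ with $u_k^{-1}\eta<0$ for some $k$. Infinitely many positive real roots $\beta$ satisfy
$|\eta(\beta^\vee)|>|\alpha_j(\beta^\vee)|>0$ for all $\eta\in D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose $\zeta\in\overline{\mathcal C}$ is nonzero and isotropic. Choose $w_n\in W$ such that the rays through $w_n\rho$ tend to the ray through $\zeta$. Passing to a subsequence, $w_n/\|w_n\|$ tends to a nonzero linear map $\pi$. Its image is totally isotropic, so it is a line. As $\pi(\mathcal C)\subseteq\overline{\mathcal C}$ and $\rho$ is an interior point of $\mathcal C$, we have $\pi(\rho)\ne0$. So this line is $\mathbb R\zeta$.

Both $W\Lambda$ and the set of real roots span $\h^*$, so neither is killed by $\pi$. Thus the ray through $\zeta$ is a limit of rays through $W\Lambda$, and $\mathbb R\zeta$ is a limit of lines through real roots. For (b) it is therefore enough to find an isotropic $\zeta$ with
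\begin{equation}\label{zeta}
|(\zeta,\eta)|>|(\zeta,\alpha_j)|>0\qquad\text{for all }\eta\in D.
\end{equation}

\textbf{Case \ref{geometry}a: $I=\{j,l\}$.} Take $u_1=1$ and $u_2=s_ls_j$. Then (a) holds, because $u_2\Lambda$ lies in $\overline{\mathcal C}$ and is not dominant. We have $D=\{\alpha_l,\ \alpha_j-\cc_{lj}\alpha_l\}$.

Choose an isotropic $\zeta=a\alpha_j+b\alpha_l$ with $a,b>0$ and $(\zeta,\alpha_j)>0$. Then $a>b$, because $\cc_{jl}\le-2$. Since $a(\zeta,\alpha_j)+b(\zeta,\alpha_l)=0$, we get $-(\zeta,\alpha_l)>(\zeta,\alpha_j)$. Together with $\cc_{lj}\le-2$ this gives~\eqref{zeta}.

\textbf{Case \ref{geometry}b: $|I|\ge3$.} There is a nonzero isotropic $\zeta_0\in\overline{\mathcal C}$ orthogonal to $\alpha_j$. The vector
\[
\zeta_1=\rho-\frac{(\rho,\rho)}{2(\rho,\zeta_0)}\,\zeta_0
\]
is also isotropic and lies in $\overline{\mathcal C}$. Every positive root $\eta$ orthogonal to $\zeta_0$ satisfies $(\zeta_1,\eta)=(\rho,\eta)\ge\hgt\eta$. So $\zeta_1$ has an open neighbourhood on which all of these roots are positive.

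The isotropic vectors in this neighbourhood span $\h^*$. Approximating them, we find weights $u_k\Lambda$ that span $\h^*$ and pair positively with all of these roots. If $(u_k\Lambda,\eta)>0$ then $u_k^{-1}\eta>0$. So no element of $D$ is orthogonal to $\zeta_0$. Any isotropic $\zeta$ close enough to $\zeta_0$, and not orthogonal to $\alpha_j$, now satisfies~\eqref{zeta}.
\end{proof}

\begin{Proposition}\label{indef}
Suppose $\Car$ is of indefinite type. Then $(\Car,\Lambda)$ is obstructed.
\end{Proposition}

\begin{proof}
A minimal connected indefinite subdiagram $J$ is hyperbolic. Let $i_0,\dots,i_r$ be a shortest path from the support of $\Lambda$ to $J$. Then $s_{i_{r-1}}\cdots s_{i_0}\Lambda$ restricts to a nonzero dominant weight of $J$. By Lemma~\ref{extremal}(c) we may assume that $\Car$ is hyperbolic. By Corollary~\ref{small}(b) we may also assume that Lemma~\ref{geometry} applies.

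Suppose that $(\Car,\Lambda)$ is not obstructed. Take $j$, $u_1,\dots,u_p$ and $D$ from Lemma~\ref{geometry}, and note that $\alpha_j\notin D$. Put $u_0=s_j$ and fix a linear relation $\sum_{k=0}^pa_ku_k\Lambda=0$ with $a_0=1$. Take $\beta$ as in Lemma~\ref{geometry}(b), of large height $H$. All constants below are independent of $\beta$. Put $w=s_\beta$, let $\gamma$ be the positive root $\pm w\alpha_j$, and define a linear form on $\g$ by
\[
\Phi(z)=\sum_{k=0}^pa_k\,\tau(z\,v_{wu_k\Lambda}).
\]
It vanishes on $\kk$, on $\h$, and on the positive imaginary root spaces.

\emph{Step 1: a long root string.} In indefinite type, no nonzero nonnegative combination of simple roots is nonnegative on all of the $h_i$~\cite[Theorem~4.3]{Kac}. Also $\hgt\gamma\ge H-1$. By compactness there are a constant $\varepsilon>0$ and a vertex $i$, depending on $\beta$, with
\[
M:=-\gamma(h_i)\ge\varepsilon H.
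\]
We have $(\gamma+k\alpha_i,\gamma+k\alpha_i)=(\gamma,\gamma)-2d_ik(M-k)$, and the squared lengths of roots are bounded above. So for large $H$ the element $\gamma+k\alpha_i$ is not a root if $k<0$, and it is an imaginary root if $0<k<M$.

Let $\hgt_i$ denote the sum of the coefficients of the simple roots other than $\alpha_i$. Let $B$ be the set of positive roots $\eta$ with $\hgt_i\eta<\hgt_i\gamma$, and put
\[
\mathfrak m=\h\oplus\bigoplus_{\eta\in B}(\g_\eta\oplus\g_{-\eta}).
\]
This space is stable under $\ad N_i$, and hence under $T_i$. Every positive root $\eta<\gamma$ lies in $B$, since $\gamma-k\alpha_i$ is not a root for $k>0$.

\emph{Step 2: $\Phi$ vanishes on $\mathfrak m$.} Put $c=|\alpha_j(\beta^\vee)|$. As the squared length of $\beta$ is bounded, $\hgt_i\beta\to\infty$ with $H$. So for $\eta\in D$ and large $H$,
\[
|\hgt_i(w\eta)|\ge(c+1)\hgt_i\beta-\hgt\eta\ge c\hgt_i\beta+1\ge\hgt_i\gamma.
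\]
Thus $B$ is disjoint from $\pm w(D\cup\{\alpha_j\})$. It follows that, for $\eta\in B$, the sign of $(wu_k)^{-1}\eta$ does not depend on $k$. By~\eqref{kill}, $\Phi$ vanishes on one of $\g_\eta$ and $\g_{-\eta}$.

Suppose $\eta$ is any positive root and $z\in\g_\eta$. Write $z$ as a Lie polynomial of multidegree $\eta$ in the $E_l$, and substitute $N_l$ for $E_l$. The result lies in $\kk$, and its components of weights $\eta$ and $-\eta$ are $z$ and $\omega(z)$. Hence
\begin{equation}\label{lift}
z+\omega(z)\in\kk+\h+\sum_{0<\eta'<\eta}(\g_{\eta'}+\g_{-\eta'}).
\end{equation}
By induction on the height of $\eta\in B$, the form $\Phi$ vanishes on both $\g_\eta$ and $\g_{-\eta}$.

\emph{Step 3: the contradiction.} By~\eqref{lift}, $E_\gamma+\omega(E_\gamma)\in\kk+\mathfrak m$. Hence $|\Phi(E_\gamma)|=|\Phi(E_{w\alpha_j})|$. By~\eqref{kill}, only the term $k=0$ contributes to $\Phi(E_{w\alpha_j})$. So Lemma~\ref{extremal}(b), applied to $ws_j$, gives $|\Phi(E_\gamma)|=\Lambda(h_j)\ge1$.

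The element $T_i(E_\gamma+\omega(E_\gamma))$ also lies in $\kk+\mathfrak m$. By~\eqref{T} and Step~1 it equals
\[
2^ME_\gamma\pm E_{s_i\gamma}\pm E_{-s_i\gamma}
\]
modulo positive imaginary root spaces. Apply $\Phi$. Since $(\Car,\Lambda)$ is not obstructed,
\[
2^{\varepsilon H}\le2^M\le|\Phi(E_{s_i\gamma})|+|\Phi(E_{-s_i\gamma})|\le2\sum_{k=0}^p|a_k|\,\big|(wu_k\Lambda)\big((s_i\gamma)^\vee\big)\big|.
\]
The matrix entries of $w=s_\beta$ are $O(H^2)$, so the right hand side is $O(H^4)$. This is impossible for large $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{basis} shows that (a) implies (b), with the stated basis. Clearly (b) implies (c). If (a) fails, then $(\Car,\Lambda)$ is obstructed by Propositions~\ref{finaff} and~\ref{indef}, so (c) fails by Proposition~\ref{ineq}.
\end{proof}

\end{document}
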